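\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Exact asymptotics for integrals of derivatives]{Exact asymptotics for integrals of derivatives \\ of rational functions in domains \\ with rectifiable boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We show that the supremum of the area integral of $|B'|$ over Blaschke products $B$ of degree $n$ is
$(\kappa+o(1))\sqrt{\log n}$, and we identify $\kappa$. It is the product of the constant $\Sigma$ from the theory of
quasicircles and the value at the origin of the solution of $u\Delta u=-2$ in the disk with zero boundary values.
The same asymptotic formula, multiplied by the normalized length of the boundary, holds for bounded rational and
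$n$-valent functions in any domain bounded by finitely many rectifiable Jordan curves. We also prove that
$\Sigma^2>0.947$ and $0.80<\kappa<0.86$.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since the work of S.\,N.~Mergelyan \cite{Mer} that the integral
$$
I(f)=\int_\D |f'(z)|\,dA(z), \qquad dA=\frac1\pi\,dx\,dy,
$$
may diverge for a bounded analytic function $f$ in the unit disk $\D$. By a theorem of W.~Rudin \cite{Rud}, this can
happen for a Blaschke product. For bounded rational functions of degree $n$ in smooth domains, E.\,P.~Dolzhenko
\cite{Dol} estimated such integrals by $O(\log n)$.

The true order of growth was found by A.\,D.~Baranov and I.\,R.~Kayumov \cite{BK1}. They proved that
\begin{equation}\label{old}
c\,(1+\sqrt{\log n})\le \sup_{\deg B=n} I(B)\le \pi(1+\sqrt{\log n}),
\end{equation}
where $B$ runs over finite Blaschke products. With the above normalization of $dA$, their argument gives the upper
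bound without the factor $\pi$. The lower bound, with an unspecified $c>0$, rests on a construction of R.~Ba\~nuelos
and C.\,N.~Moore \cite{BM}. The same paper extends Dolzhenko's inequalities to John domains with rectifiable boundary.
Later Baranov and Kayumov \cite{BK2} obtained the inequality
\begin{equation}\label{old2}
\int_G|f'|\,dA\le C(G)\sqrt{\log(n+1)}\,\|f\|_{H^\infty(G)}
\end{equation}
for bounded domains with rectifiable boundary and for all $n$-valent functions, that is, analytic functions taking no
value more than $n$ times. Related estimates in Hardy and Besov norms appear in \cite{BHKZ,BKZ,BDKN}. These results
determine the growth up to a constant factor.

Here we replace \eqref{old} and \eqref{old2} by asymptotic equalities. Two constants enter the answer. For $0<r<1$ put
$\ell_r=\log\frac1{1-r^2}$, and let $\Sigma_r\le1$ be the least constant such that
\begin{equation}\label{sigma}
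\int_{|z|<r}|g|\,dA\le \Sigma_r\bigg(\ell_r\int_{|z|<r}|g(z)|^2(1-|z|^2)\,dA(z)\bigg)^{1/2}
\end{equation}
for all polynomials $g$. Set $\Sigma=\limsup_{r\to1}\Sigma_r$. Optimizing over scalar multiples of $g$, one sees that
$$
1-\Sigma^2=\liminf_{r\to1}\,\inf_g\frac1{\ell_r}\int_{|z|<r}\big((1-|z|^2)|g(z)|-1\big)^2\frac{dA(z)}{1-|z|^2},
$$
which is H.~Hedenmalm's discrepancy density for hyperbolic zero packing. By \cite{Hed,Wen}, $\Sigma^2$ is therefore the
maximal asymptotic variance of the Beurling transform, introduced by K.~Astala, O.~Ivrii, A.~Per\"al\"a and I.~Prause
\cite{AIPP}. Ivrii \cite{Ivr} showed that the maximal dimension of a $k$-quasicircle is $1+\Sigma^2k^2+o(k^2)$. It is
known that $\Sigma^2\ge0.87913$ \cite{AIPP} and $\Sigma<1$ \cite{Hed}.

The second constant comes from the positive radial solution of
\begin{equation}\label{pde}
u\,\Delta u=-2 \ \text{ in } \D,\qquad u=0 \ \text{ on } \partial\D,
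\end{equation}
where $\Delta=\partial_x^2+\partial_y^2$. Lemma 1 gives $u$ as a power series; numerically, $u(0)\approx0.836$. We put
$$
\kappa=\Sigma\,u(0).
$$

\noindent
{\bf Theorem 1.} {\it With the supremum taken over Blaschke products of degree $n$,
$$
\lim_{n\to\infty}\frac{\sup I(B)}{\sqrt{\log n}}=\kappa.
$$}

In a general domain the limit depends only on the length of the boundary.
\medskip

\noindent
{\bf Theorem 2.} {\it Let $G$ be a bounded domain whose boundary consists of finitely many disjoint rectifiable Jordan
curves of total length $L$. Then
\begin{equation}\label{main}
\lim_{n\to\infty}\frac1{\sqrt{\log n}}\,\sup\int_G|R'|\,dA=\kappa\,\frac{L}{2\pi},
\end{equation}
where the supremum is over rational functions of degree at most $n$ with $|R|\le1$ in $G$. The limit is the same for
$n$-valent functions bounded by $1$ and, if $G$ is simply connected, for polynomials of degree at most $n$ bounded by
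$1$ in $G$.}
\medskip

There is also a weighted version. Write $M_1(r,g)=\frac1{2\pi}\int_0^{2\pi}|g(re^{it})|\,dt$ and
$\|g\|_{H^1}=\sup_{r<1}M_1(r,g)$, allowing the value $\infty$.
\medskip

\noindent
{\bf Theorem 3.} {\it For every function $g$ analytic in $\D$,
$$
\lim_{n\to\infty}\frac1{\sqrt{\log n}}\,\sup\int_\D|f'g|\,dA=\kappa\,\|g\|_{H^1},
$$
whether $f$ runs over Blaschke products of degree $n$ or over all $n$-valent functions bounded by $1$. For such $f$ one
also has $\int_\D|f'g|\,dA\le C\sqrt{\log(n+1)}\,\|g\|_{H^1}$ with an absolute constant $C$.}
\medskip

For Blaschke products, the last inequality was proved in \cite{BKZ} with $H^p$, $p>1$, in place of $H^1$, and the case
$p=1$ was left open there. Taking $g=\varphi'$, where $\varphi$ maps $\D$ conformally onto $G$, we get the asymptotics
for $n$-valent functions in an arbitrary bounded simply connected domain. In particular, \eqref{old2} holds in such a
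domain if and only if $\varphi'\in H^1$.

We do not obtain a closed form for $\kappa$. By Theorem 1, evaluating it amounts to evaluating $\Sigma$, which is an open
problem (see \cite{Hed2}). We can, however, improve the lower bound of \cite{AIPP}.
\medskip

\noindent
{\bf Theorem 4.} {\it One has $\Sigma^2>0.947$ and $0.80<\kappa<0.86$.}
\medskip

Hedenmalm \cite{Hed} suggested testing the zero packing problem on functions whose zeros form a hyperbolic triangular
lattice. We carry this out for the function of L.\,V.~Ahlfors and H.~Grunsky \cite{AG}.

The proofs are guided by N.\,G.~Makarov's analogy between analytic functions and martingales \cite{Mak}, in which
$\log\frac1{1-|z|}$ plays the role of time. Then $I(f)$ corresponds to the variation of a bounded martingale, whose
maximal growth in the real-valued case was found by J.-F.~Mertens and S.~Zamir \cite{MZ}. For conformal martingales in
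$\D$ the corresponding Bellman function is $\sqrt{T-t}\,u(w)$, and this explains the factor $u(0)$. The factor $\Sigma$
appears because $(1-|z|^2)|f'(z)|$ cannot be a nonzero constant. No probabilistic results are used below.
\bigskip

\section{Estimate from above for the integral of the modulus of the derivative}

We begin with the function $u$. Define positive numbers by
$$
e_0=1,\qquad c_k=\frac{e_{k-1}}{k^2},\qquad e_k=\sum_{j=1}^kc_je_{k-j},\qquad k\ge1,
$$
and put $v(s)=1-\sum_{k\ge1}c_ks^k$ and $s_0=\sup\{s\ge0:\sum c_ks^k<1\}$.
\medskip

\noindent
{\bf Lemma 1.} {\it We have $6/\pi^2\le s_0\le1$ and $\sum c_ks_0^k=1$. The function
$u(w)=(2s_0)^{-1/2}v(s_0|w|^2)$ solves \eqref{pde}, decreases in $|w|$, and $u(0)=(2s_0)^{-1/2}<1$.}
\medskip

\noindent
{\bf Proof.} If $s<6/\pi^2$, induction gives $e_ks^k\le1$ and $c_ks^k\le s/k^2$. Together with $c_1=1$ this yields the
bounds for $s_0$. For $|s|<s_0$ the recurrences mean that $1/v=\sum e_ks^k$ and $(sv')'=-1/v$. If $v(s_0-)$ were
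positive, this equation would continue $v$ analytically through $s_0$. By Pringsheim's theorem the series would then
converge beyond $s_0$, contrary to the definition of $s_0$. Finally,
$\Delta\,v(s_0|w|^2)=-4s_0/v(s_0|w|^2)$, which gives \eqref{pde}. \qed
\medskip

It is convenient to substitute $z=e^{i\zeta}$, $\zeta=x+iy$. Functions of $\zeta$ will be $2\pi$-periodic in $x$,
integrals over horizontal strips are taken over one period, and $\av{\cdot}$ is the mean in $x$. We write
$$
\Pi_b=\{0<y<b\},\qquad d\nu=\frac{dx\,dy}{2\pi y},\qquad X(\zeta)=2y|f'(\zeta)|,
$$
so that $X\,d\nu=|f'|\,dA$. If $f$ is analytic and $|f|\le1$ in $\Pi_b$, then $X\le2$ in $\Pi_{b/2}$.
\medskip

\noindent
{\bf Lemma 2.} {\it Let $0<b\le1$, and let $f$ be analytic with $|f|\le1$ in $\Pi_b$. Let $h\ge0$ be continuous in
$\Pi_{b/2}$, and suppose that $h(x'+iy)\le H(x)$ whenever $|x-x'|\le y$, where $\av H<\infty$. Then, with an absolute
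constant $C$,
\begin{equation}\label{carl}
\int_{\Pi_{b/2}}X^2h\,d\nu\le C\av H.
\end{equation}
If moreover $\int_{\Pi_b}|f'|^2dA\le n$, then
\begin{equation}\label{tail}
\int_{\Pi_{b/2}\cap\Pi_{1/n}}Xh\,d\nu\le\eps_n\sqrt{\log n},
\end{equation}
where the sequence $\eps_n\to0$ depends only on $H$.}
\medskip

\noindent
{\bf Proof.} Take a square of side $l\le b/2$ resting on the real axis. Let $\chi\ge0$ be a smooth cutoff equal to $1$
on it and supported in its $l/2$-neighbourhood, with $|\nabla^j\chi|\le Cl^{-j}$ for $j\le2$. Green's formula gives
$$
4\iint_{y>0}|f'|^2y\chi\,dx\,dy=\iint_{y>0}|f|^2\Delta(y\chi)\,dx\,dy+\int_{\mathbb R}|f|^2\chi\,dx\le Cl
$$
(apply it to $f(\cdot+it)$ and let $t\to0$). Hence the restriction of $X^2d\nu$ to $\Pi_{b/2}$ is a Carleson measure with
an absolute constant. The integral of a function against such a measure is at most a constant times the integral of its
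nontangential maximal function \cite[Ch.~II, \S2]{St}. This proves \eqref{carl}.

Divide the strip in \eqref{tail} into the part $E_1$ where $yh\le1/n$ and the remaining part $E_2$. Since
$\int_0^\infty\min(H,\frac1{ny})^2dy=2H/n$, we have
$$
\int_{E_1}Xh\,d\nu\le\sqrt n\,\bigg(\int_{E_1}h^2dA\bigg)^{1/2}\le2\av H^{1/2}.
$$
Averaging the hypothesis on $h$ over $|x-x'|\le y$ gives $yh\le C_0:=1+\pi\av H$. On $E_2$ we have
$1/(nH(x))<y<1/n$ and $h\le\min(H(x),C_0/y)$. Integration in $y$ yields
$$
\int_{E_2}h\,d\nu\le\big\langle H\min\big(\log^+H,\ 1+\log(C_0n)\big)\big\rangle,
$$
which is $o(\log n)$ by dominated convergence. Now \eqref{tail} follows from \eqref{carl} and the Cauchy--Schwarz
inequality. \qed
\medskip

Next we localize \eqref{sigma}. Averaging of a local inequality over M\"obius shifts is also used in \cite{Hed};
compare the box lemma in \cite{Ivr}. Let $\tau_\zeta$ be a conformal map of $\D$ onto the upper half-plane with
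$\tau_\zeta(0)=\zeta$. Put $D_r(\zeta)=\tau_\zeta(\{|z|\le r\})$ and
$$
\K_r\Psi(\zeta)=\frac1{\ell_r}\int_{|z|<r}\Psi(\tau_\zeta(z))\,\frac{dA(z)}{1-|z|^2}.
$$

\noindent
{\bf Lemma 3.} {\it If $f$ is analytic near $D_r(\zeta)$, then
$\K_rX(\zeta)\le\Sigma_r\big(\K_r(X^2)(\zeta)\big)^{1/2}$. For every periodic $\Psi\ge0$ in the upper half-plane,
$\int\K_r\Psi\,d\nu=\int\Psi\,d\nu$.}
\medskip

\noindent
{\bf Proof.} As $X\circ\tau_\zeta=(1-|z|^2)|(f\circ\tau_\zeta)'|$, the first claim is \eqref{sigma}. The kernel of $\K_r$
with respect to the hyperbolic area $y^{-2}dx\,dy$ depends only on the hyperbolic distance. Thus $\K_r$ is symmetric with
respect to this area, also on the quotient by any discrete group of isometries. The second claim follows because
$\K_ry=y$ by the mean value property. \qed
\medskip

\noindent
{\bf Proposition 1.} {\it Fix $g\in H^1$ and $0<b\le1$. Let $F$ be analytic in the annulus $\{e^{-b}<|z|<1\}$ and
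satisfy $|F|\le1$ and $\int|F'|^2dA\le n$ there. Then, uniformly in $F$,
$$
\int_{e^{-b/2}<|z|<1}|F'(z)g(z)|\,\frac{dA(z)}{|z|^2}\le\big(\kappa\|g\|_{H^1}+o(1)\big)\sqrt{\log n}.
$$}

\noindent
{\bf Proof.} Put $f(\zeta)=F(e^{i\zeta})$, $T=\log n$ and $S=\{1/n<y<1/T\}$. All error terms below are uniform in $F$.
We first show that, for each smooth positive periodic function $\omega(x)$,
\begin{equation}\label{smooth}
\int_SX\omega\,d\nu\le(\kappa\av\omega+o(1))\sqrt T.
\end{equation}
Fix $r,\theta\in(0,1)$ and $\eps>0$, and set
$$
U(w)=\frac{u(\theta w)}\theta,\qquad W(y)=\big(\log(ny)+\sqrt T\big)^{1/2},\qquad a(\zeta)=\frac{W(y)}{U(f(\zeta))}.
$$
The function $U$ is smooth and positive in $\overline\D$, and $U\Delta U=-2$.
\medskip

\noindent
{\bf The energy estimate.} Let $\Phi(y)=\av{U(f)\omega}$ and $Q=\Phi-y\Phi'$. Both are $O(1)$ for $y\le b/2$, since
$X\le2$. From $\Delta(U\circ f)=-2|f'|^2/U(f)$ we get
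\begin{equation}\label{second}
\Phi''=-\frac1{2y^2}\Big\langle\frac{X^2\omega}{U(f)}\Big\rangle-\av{U(f)\omega''}.
\end{equation}
In particular $\Phi''$ is bounded above. As $\Phi'(b/2)=O(1)$, it follows that $\Phi'$ is bounded below, and so
$Q(1/T)\le U(0)\av\omega+o(1)$. Using \eqref{second} and the identities $Q'=-y\Phi''$, $W'=1/(2yW)$, we obtain
$$
\frac12\int_S\Big(aX^2+\frac1a\Big)\omega\,d\nu=\int_{1/n}^{1/T}(WQ'+W'\Phi)\,dy+o(1)
=\big[WQ\big]_{1/n}^{1/T}+\int_{1/n}^{1/T}\frac{\Phi'\,dy}{2W}+o(1).
$$
The last integral is $o(1)$ by integration by parts, because $1/W$ is monotone and at most $T^{-1/4}$. Also
$W(1/n)=T^{1/4}$ and $W(1/T)\sim\sqrt T$. Therefore
\begin{equation}\label{energy}
\frac12\int_S\Big(aX^2+\frac1a\Big)\omega\,d\nu\le\big(U(0)\av\omega+o(1)\big)\sqrt T.
\end{equation}

\noindent
{\bf Averaging.} In $D_r(\zeta)$ the imaginary part differs from $y$ by a factor of at most $c=\frac{1+r}{1-r}$. Let
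$S_0=\{c/n<y<1/(cT)\}$. Since $X\omega$ is bounded, Lemma 3 gives
$$
\int_SX\omega\,d\nu=\int\K_r(X\omega1_S)\,d\nu=\int_{S_0}\K_r(X\omega)\,d\nu+O(1).
$$
Call $\zeta\in S_0$ good if, throughout $D_r(\zeta)$, the functions $a$ and $\omega$ differ from their values at $\zeta$
by a factor of at most $1+\eps$. In these disks $W$ and $\omega$ vary by a factor $1+o(1)$, and $\log U$ is Lipschitz in
$\overline\D$. So, for large $n$, if $\zeta$ is not good, then the oscillation of $f$ in $D_r(\zeta)$ exceeds a fixed
positive number. By the mean value inequality for $|(f\circ\tau_\zeta)'|^2$, so does $\K_{r'}(X^2)(\zeta)$, where
$r'=(1+r)/2$. By Lemma 3 and \eqref{carl} with $h=1$, such points form a set of $\nu$-measure $O(1)$, and they contribute
$O(1)$ to the integral. At a good point,
$$
\K_r(X\omega)\le(1+\eps)\Sigma_r\,\frac\omega2\Big(a\,\K_r(X^2)+\frac1a\Big)
\le\frac{(1+\eps)^3\Sigma_r}2\Big(\K_r(aX^2\omega1_S)+\frac\omega a\Big).
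$$
We integrate, apply Lemma 3 and \eqref{energy}, and then let $\eps\to0$ and $\theta,r\to1$. This proves \eqref{smooth}.
\medskip

\noindent
{\bf General weights.} The integral in the proposition is $\int_{\Pi_{b/2}}Xh\,d\nu$ with $h=e^y|g(e^{i\zeta})|$. By the
Hardy--Littlewood maximal theorem, $h$ has a majorant $H$ as in Lemma 2. The part $y\le1/n$ contributes $o(\sqrt T)$ by
\eqref{tail}, and the part $y\ge1/T$ contributes $O(\log T)$.

As $y\to0$, $h(\cdot+iy)$ tends to $|g(e^{ix})|$ in $L^1$. Given $\delta>0$, choose a smooth $\omega>0$ such that
$\av{|h-\omega|}\le\delta$ for all small $y$. Then $\av\omega\le\|g\|_{H^1}+\delta$ and, by \eqref{carl}, for large $n$
$$
\int_SX(h-\omega)_+\,d\nu\le\bigg(\int_SX^2h\,d\nu\int_S|h-\omega|\,d\nu\bigg)^{1/2}\le\big(C\av H\delta T\big)^{1/2}.
$$
It remains to add \eqref{smooth} and let $\delta\to0$. \qed
\bigskip

\section{Estimate from below for polynomials and Blaschke products}

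The extremal polynomials will be assembled from rescaled copies of one block. The lemma which provides it is close to
the results of A.~Wennman \cite{Wen}; we give a direct proof. Below, $\|\cdot\|_2$ is the normalized $L^2$-norm on the
circle.
\medskip

\noindent
{\bf Lemma 4.} {\it For every $\eps>0$ there are arbitrarily large integers $d$ and polynomials $p$ of degree at most $d$
such that $p(0)=0$, $\|p\|_2=1$ and $I(p)\ge(\Sigma-\eps)\sqrt{\log d}$.}
\medskip

\noindent
{\bf Proof.} For some $r$ arbitrarily close to $1$ there is a polynomial $F$ with $F(0)=0$ and
$$
\int_{|z|<r}|F'|^2(1-|z|^2)\,dA=1,\qquad\int_{|z|<r}|F'|\,dA\ge(\Sigma-\eps/2)\sqrt{\ell_r}.
$$
Let $g(z)=F(rz)=\sum b_kz^k$ and $d=\lceil(1-r^2)^{-1}\rceil$. Then $I(g)\ge(\Sigma-\eps/2)\sqrt{\ell_r}$, and the
normalization of $F$ reads
$$
\sum_{k\ge1}\frac k{k+1}\big(1+k(1-r^2)\big)|b_k|^2=1.
$$
Write $g=g_0+g_1+g_2$ according to the ranges $k<k_0$, $k_0\le k\le d$ and $k>d$. The last identity gives
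$\|g_1\|_2^2\le1+1/k_0$, $I(g_0)^2\le\sum_{k<k_0}k|b_k|^2\le k_0$ and
$$
I(g_2)^2\le\int_\D|z|^ddA\int_\D|g_2'|^2|z|^{-d}dA\le\frac4d\sum_{k>d}k|b_k|^2\le8.
$$
Since $\ell_r\sim\log d$, we may take $p=g_1/\|g_1\|_2$, choosing first $k_0$ large and then $r$ close to $1$. \qed
\medskip

\noindent
{\bf Proposition 2.} {\it There are polynomials $P_n$ of degree at most $n$ such that $\|P_n\|_{H^\infty(\D)}<1$,
$|P_n(z)|\le|z|^{\lfloor\log n\rfloor}$ in $\D$, and $I(P_n)\ge(\kappa-o(1))\sqrt{\log n}$.}
\medskip

\noindent
{\bf Proof.} We identify a polynomial $F$ with $f(\zeta)=F(e^{i\zeta})$ and work with
$$
J(F)=\int_\D|F'(z)|\,\frac{dA(z)}{|z|}=2\int_0^\infty\av{|f'|}\,dy\ge I(F).
$$
This quantity does not change when $F(z)$ is replaced by $F(z^k)$. If $|F|\le1$ in $\D$, then $J(F)\le I(F)+2$ by the
Schwarz--Pick inequality. We also use a consequence of Parseval's identity: for periodic $g$ and $\psi$, with $g$
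Lipschitz, and a positive integer $N$,
\begin{equation}\label{mix}
\big|\av{g(x)\psi(Nx)}-\av g\av\psi\big|\le N^{-1}\|g'\|_2\|\psi\|_2.
\end{equation}

\noindent
{\bf The construction.} Fix a small $\eta>0$, a large integer $\Lambda$, and $p$, $d$ from Lemma 4. Let $m$ be a large
integer. In this proof the constants $C$ depend {\it only on $\eta$}. The constants in $O(\cdot)$ may also depend on $p$,
$d$ and $\Lambda$, but not on $m$ or $k$. For $0\le k\le m$ put
$$
N_k=(\Lambda d)^{k+1},\qquad W_k=\sqrt{1+\eta-k/m},\qquad\sigma_k(w)=\frac{(u(w)-\eta)_+}{W_k},
$$
with $\sigma_k=0$ outside $\D$. The functions $\sigma_k$ are bounded by $C$ and $C$-Lipschitz. They vanish for
$|w|\ge\lambda$, where $\lambda<1$ is defined by $u(\lambda)=\eta$.

Let $\mathcal J_k$ be a Jackson kernel: a nonnegative trigonometric polynomial of degree less than $N_k/2$, with mean
$1$, such that $\int_{-\pi}^\pi t^2\mathcal J_k(t)\,dt\le CN_k^{-2}$. Starting from $f_0=0$, define for real $x$ and
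$0\le k<m$
$$
a_k=\sigma_k(f_k),\qquad A_k=a_k*\mathcal J_k,\qquad q_k(x)=\frac{A_k(x)\,p(e^{iN_kx})}{\sqrt m},\qquad f_{k+1}=f_k+q_k.
$$
The spectrum of $q_k$ lies in $(N_k/2,\,2dN_k)$. So $q_k$ and $f_k$ are polynomials in $e^{ix}$ without constant term,
and $\deg f_m\le N_m$. Since $0\le A_k\le C$, we have $\|q_k\|_2\le Cm^{-1/2}$ and $\|q_k\|_\infty=O(m^{-1/2})$.
Bernstein's inequality gives the following bounds for $f_k'$, and the others follow from them:
\begin{equation}\label{slow}
\|f_k'\|_2+\|A_k'\|_2\le\frac{CN_k}{\Lambda\sqrt m},\qquad
\|f_k'\|_\infty=O\Big(\frac{N_k}{\sqrt m}\Big),\qquad\|A_k-a_k\|_\infty=O\Big(\frac1{\sqrt m}\Big).
\end{equation}

Let $\lambda_1=(2\lambda+1)/3$ and $\lambda_2=(\lambda+2)/3$. If $|f_k(x)|\ge\lambda_1$, then
$$
a_k(x-t)\le C|f_k(x-t)-f_k(x)|^2=O(N_k^2t^2/m),
$$
whence $A_k(x)=O(1/m)$ and $q_k(x)=O(m^{-3/2})$. Thus every step is $O(m^{-1/2})$, and the steps starting outside
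$\{|w|<\lambda_1\}$ have total length $O(m^{-1/2})$. Consequently $|f_k|\le\lambda_2<1$ for all $k\le m$ once $m$ is large.
\medskip

\noindent
{\bf Estimate of the mean amplitude.} In the disk $|w|\le\lambda_2$, Taylor's formula gives
$$
u(f_{k+1})=u(f_k)+{\rm Re}\big(2\,\partial u(f_k)q_k+\partial^2u(f_k)q_k^2\big)-\frac{|q_k|^2}{2u(f_k)}+O(m^{-3/2}),
$$
where $\partial=\partial/\partial w$. Take means and use \eqref{mix} and \eqref{slow}. Since $\av p=0$ and $\|p\|_2=1$,
the mean of the linear term is at most $C/(\Lambda m)$ in modulus. Since $\av{p^2}=0$ and $\av{|p|^2}=1$, the quadratic
terms have mean $-\frac1{2m}\av{a_k^2/u(f_k)}+O(m^{-3/2})$. Also $W_{k+1}-W_k=-1/(2mW_k)+O(m^{-2})$. Hence
$$
W_k\av{u(f_k)}-W_{k+1}\av{u(f_{k+1})}\le\frac1m\Big\langle\frac{u(f_k)}{2W_k}+\frac{W_ka_k^2}{2u(f_k)}\Big\rangle
+\frac C{\Lambda m}+O(m^{-3/2}).
$$
As $u(f_k)-W_ka_k=\min(u(f_k),\eta)$, the function in the large brackets equals
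$$
a_k+\frac{(u(f_k)-W_ka_k)^2}{2W_ku(f_k)}\le a_k+\sqrt\eta.
$$
We sum over $k$ and note that $W_0\av{u(f_0)}\ge u(0)$ and $W_m\av{u(f_m)}\le\sqrt\eta$. This gives
\begin{equation}\label{amp}
\frac1m\sum_{k<m}\av{a_k}\ge u(0)-2\sqrt\eta-\frac C\Lambda-O(m^{-1/2}).
\end{equation}

\noindent
{\bf Estimate of the integral.} Let $p_k(\zeta)=p(e^{iN_k\zeta})$ and $\psi_y(s)=se^{-sy}$. Then
$$
\sqrt m\,q_k'(x+iy)-A_k(x)p_k'(x+iy)
=i\sum_{j,l}\widehat p(j)\widehat A_k(l)\big(\psi_y(jN_k+l)-\psi_y(jN_k)\big)e^{i(jN_k+l)x}.
$$
The frequencies in this sum are distinct, and $|\psi_y'(s)|\le e^{-N_ky/4}$ for $s\ge N_k/2$. So its $L^2$-norm in $x$
is at most $e^{-N_ky/4}\|A_k'\|_2$. The integral of this bound over $y>0$ is $O(m^{-1/2})$. Further,
$2\int_0^\infty|p_k'(x+iy)|\,dy=\Psi(N_kx)$, where $\Psi$ is a bounded function depending only on $p$, and
$\av\Psi=J(p)$. By \eqref{mix},
\begin{equation}\label{block}
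\sqrt m\,J(q_k)=\av{A_k(x)\Psi(N_kx)}+O(m^{-1/2})=\av{a_k}J(p)+O(m^{-1/2}).
\end{equation}

The intervals $Y_k=(1/N_{k+1},1/N_k)$ are disjoint. The location of the spectrum of $q_k$ shows that
$$
\av{|q_k'(\cdot+iy)|}\le\min\big(N_{k+1},\,y^{-1}e^{-N_ky/4}\big)\|q_k\|_2,
$$
so the integral of the left side over $y\notin Y_k$ is at most $Cm^{-1/2}$. Using
$|f_m'|\ge|q_k'|-\sum_{j\ne k}|q_j'|$ for $y\in Y_k$, we get $J(f_m)\ge\sum_kJ(q_k)-C\sqrt m$. By \eqref{amp} and
\eqref{block},
$$
J(f_m)\ge\sqrt m\,\Big(J(p)\big(u(0)-2\sqrt\eta-C/\Lambda\big)-C\Big)-O(1).
$$

Given a large $n$, take the largest $m$ with $N_m\le n/\log n$, so that $m\sim\log n/\log(\Lambda d)$. Define $P_n$ by
$P_n(e^{i\zeta})=f_m(\lfloor\log n\rfloor\zeta)$. It has the required degree and bounds, and
$$
\liminf_{n\to\infty}\frac{I(P_n)}{\sqrt{\log n}}\ge
\frac{(\Sigma-\eps)\sqrt{\log d}\,\big(u(0)-2\sqrt\eta-C/\Lambda\big)-C}{\sqrt{\log(\Lambda d)}}.
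$$
The right side is arbitrarily close to $\kappa$ if we choose first $\eps$ and $\eta$ small, then $\Lambda$ large, and
finally $d$ large. A diagonal choice finishes the proof. \qed
\medskip

\noindent
{\bf Proof of Theorem 1.} By the area formula, an $n$-valent function bounded by $1$ satisfies $\int|F'|^2dA\le n$. So
the upper bound follows from Proposition 1 with $g=1$ and $b=1$, the disk $|z|\le e^{-1/2}$ contributing $O(1)$.

For the lower bound we follow \cite{BK1} in passing to a Blaschke product with the same initial Taylor coefficients. Let
$k=\lfloor n/\log^2n\rfloor$, $P=P_k$, $P^*(z)=\overline{P(1/\bar z)}$ and
$$
B=\frac{z^n+P}{1+z^nP^*}.
$$
The denominator has no zeros in $\overline\D$, $|B|=1$ on the circle, and the numerator has $n$ zeros in $\D$ by
Rouch\'e's theorem. Thus $B$ is a Blaschke product of degree $n$. The difference $B-P$ has a zero of order at least $n-k$
at the origin, so $|B-P|\le2|z|^{n-k}$. By Cauchy's estimate,
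$$
|B'-P'|\le4k\Big(1-\frac1{2k}\Big)^{n-k}=o(1),\qquad|z|\le1-1/k.
$$
By the Cauchy--Schwarz inequality, $\int_{1-1/k<|z|<1}|P'|\,dA\le\sqrt2$. Hence $I(B)\ge I(P_k)-O(1)$, and the theorem
follows since $\log k\sim\log n$. \qed
\bigskip

\section{Integrals of rational functions in multiply connected domains}

Weights are brought into the lower estimate by rotation.
\medskip

\noindent
{\bf Lemma 5.} {\it Let $F$ be analytic near $\overline\D$ with $|F|\le1$ in $\D$, let $g$ be analytic in $\D$, and let
$0<r<1$. Then, for some real $\alpha$,
$$
\int_{r<|z|<1}|F'(e^{i\alpha}z)g(z)|\,dA(z)\ge M_1(r,g)\,(I(F)-\ell_r).
$$}

\noindent
{\bf Proof.} The mean of the left side over $\alpha$ is $\int_{r<|z|<1}|F'(z)|M_1(|z|,g)\,dA(z)$. The means
$M_1(\cdot,g)$ are nondecreasing, and $\int_{|z|<r}|F'|\,dA\le\ell_r$ by the Schwarz--Pick inequality. \qed
\medskip

\noindent
{\bf Proof of Theorem 2.} Let $\Gamma_j$ be the boundary curves and $L_j$ their lengths. Let $\Omega_j$ be the component
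of $\widehat{\mathbb C}\setminus\Gamma_j$ which contains $G$. Let $\varphi_j$ and $\psi_j$ map $\D$ conformally onto
$\Omega_j$ and onto the other component, respectively; the map whose range contains $\infty$ is to send $0$ to $\infty$.
By the Riesz--Privalov theorem \cite[\S6.3]{Pom}, $z^2\varphi_j'$ and $z^2\psi_j'$ belong to $H^1$ and have norm
$L_j/(2\pi)$. Fix $b\in(0,1]$ so small that the collars $V_j=\varphi_j(\{e^{-b}<|z|<1\})$ lie in $G$ and have disjoint
closures.
\medskip

\noindent
{\bf Estimate from above.} Let $F$ be analytic in $G$, with $|F|\le1$ and $\int_G|F'|^2dA\le n$. Apply Proposition 1 to
$F\circ\varphi_j$ and $g=z^2\varphi_j'$ for each $j$. What remains of $G$ is a fixed compact subset, on which $F'=O(1)$.
Thus
\begin{equation}\label{upper}
\int_G|F'|\,dA\le\Big(\kappa\frac L{2\pi}+o(1)\Big)\sqrt{\log n}.
\end{equation}
This covers all the classes in the theorem. It remains to construct rational functions which attain the bound.
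\medskip

\noindent
{\bf Construction near one curve.} Fix $j$ and omit it from the notation. The Jordan domains
$$
\Omega^n=\widehat{\mathbb C}\setminus\psi(\{|z|\le e^{-1/n}\})
$$
decrease to $\overline\Omega$. By Carath\'eodory's kernel theorem \cite[\S1.4]{Pom}, there are conformal maps
$\phi_n:\D\to\Omega^n$ with $\phi_n(0)=\varphi(0)$ such that $\phi_n\to\varphi$ and $\phi_n^{-1}\to\varphi^{-1}$ locally
uniformly. Fix $r\in(e^{-b},1)$ and put $F_n=P_n(e^{i\alpha}\phi_n^{-1})$, where $\alpha$ is given by Lemma 5 for $P_n$
and $g=z^2\phi_n'$. The function $F_n$ is $n$-valent and bounded by $1$ in $\Omega^n$, and
\begin{equation}\label{low}
\int_{\phi_n(\{r<|z|<1\})}|F_n'|\,dA\ge\big(\kappa M_1(r,z^2\varphi')-o(1)\big)\sqrt{\log n}.
\end{equation}
For large $n$ we have $|\phi_n^{-1}|<r$ on the compact set $\Omega\setminus V$. Hence $F_n\to0$ uniformly on this set,
and $F_n'\to0$ uniformly on the other collars. It also follows that the domain of integration in \eqref{low} lies in
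$V\cup(\Omega^n\setminus\Omega)$.

We claim that $\Omega^n\setminus\Omega$ contributes $o(\sqrt{\log n})$. Put $f(\zeta)=F_n(\psi(e^{i\zeta}))$ and
$h=e^{-y}|\psi'(e^{i\zeta})|$. Since $\Gamma$ has zero area,
$$
\int_{\Omega^n\setminus\Omega}|F_n'|\,dA=\int_{\Pi_{1/n}}|f'|h\,dA.
$$
In $\Pi_1$ the weight $h$ has an integrable majorant $H$ as in Lemma 2, independent of $n$. So \eqref{tail}, for the
strip of height $1/n$, applies to the lower half of $\Pi_{1/n}$. For the upper half, apply \eqref{tail} to
$f(i/n-\zeta)$ and $h(i/n-\zeta)$. Here $H(-x)$ is a majorant, because $1/n-y\ge y$ for $y\le1/(2n)$. This proves the
claim, and therefore \eqref{low} holds with the integral taken over $V$.
\medskip

\noindent
{\bf Rational approximation.} After a M\"obius transformation sending $\psi(0)$ to $\infty$, the set $\overline\Omega$
becomes a plane continuum, and $\Omega^n$ becomes the interior of its Green level curve of level $e^{1/n}$. The Faber
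coefficients of $F_n$ are thus bounded by $e^{-k/n}$. The $k$-th Faber polynomial of a continuum is $O(k)$ on that
continuum (even $O(k^{1/2})$, see \cite{KP}). Truncate the Faber series at $M=\lceil n\log^2n\rceil$ and return to the
original variable. We get a rational function $R_n$ of degree at most $M$, with no poles other than $\psi(0)$, such that
$|R_n-F_n|\le1/n$ on $\overline\Omega$ for large $n$.

The function $n(R_n-F_n)$ is bounded by $1$ in $G$, and its Dirichlet integral is at most
$n^2(2\sqrt M+\sqrt n)^2\le n^4$. By \eqref{upper}, $\int_G|R_n'-F_n'|\,dA=o(1)$.

Now let $R$ be the sum of the functions $R_n$ constructed for all the curves. The collars are disjoint, so
$|R|\le1+o(1)$ in $G$. Moreover, $\deg R=O(n\log^2n)$ and
$$
\int_G|R'|\,dA\ge\sum_j\int_{V_j}|R'|\,dA\ge\Big(\kappa\sum_jM_1(r,z^2\varphi_j')-o(1)\Big)\sqrt{\log n}.
$$
Since $\log(n\log^2n)\sim\log n$, normalizing $R$ and letting $r\to1$ gives the lower bound in \eqref{main}. If $G$ is
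simply connected, then $\psi(0)=\infty$ and $R$ is a polynomial. \qed
\bigskip

\section{Proofs of Theorems 3 and 4}

\noindent
{\bf Proof of Theorem 3.} The upper bound follows from Proposition 1. For the lower bound, apply Lemma 5 to the Blaschke
products constructed for Theorem 1 and let $r\to1$. Finally, consider the seminorms
$$
g\mapsto\frac1{\sqrt{\log(n+1)}}\int_{|z|<r}|f'g|\,dA,
$$
where $r<1$, $n\ge1$, and $f$ is $n$-valent with $|f|\le1$. They are continuous on $H^1$. They are pointwise bounded by
the first part, since the classes of $n$-valent functions increase with $n$. The uniform boundedness principle gives
the last assertion. \qed
\medskip

\noindent
{\bf Proof of Theorem 4.} We treat the two factors of $\kappa$ separately.
\medskip

\noindent
{\bf Estimate of $\Sigma$.} Take a hyperbolic triangle in $\D$ with angles $\pi/12$, $\pi/2$, $\pi/3$, the first vertex
being $0$. Map it conformally onto a Euclidean triangle with corresponding angles $\pi/6$, $\pi/2$, $\pi/3$. By
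reflection this map extends to an analytic function $F$ in $\D$, the Ahlfors--Grunsky function. By rotational symmetry
we may normalize it so that
$$
F'(z)=z(1+\beta(z)),\qquad\beta(z)=\sum_{k\ge1}\beta_kz^{12k}.
$$
The function $X=(1-|z|^2)|F'|$ is invariant under the reflection group.

The $24$ triangles meeting at $0$ form a regular $12$-gon $Q$ of hyperbolic area $2\pi$, so $2(1-|z|^2)^{-2}dA$ is a
probability measure on $Q$. Let $E$ denote the corresponding mean. The hyperbolic inradius and circumradius of $Q$ have
hyperbolic cosines $\cos\frac\pi3/\sin\frac\pi{12}$ and $\cot\frac\pi3\cot\frac\pi{12}$. For the Euclidean radii
$r_0<r_1$ this gives
$$
r_0^2=\sqrt3-\sqrt2,\qquad r_1^2=(\sqrt3-1)/2.
$$
Transfer $\K_r$ to the disk. It is symmetric and $\K_r1=1$, so it preserves the mean $E$ of invariant functions. By
Lemma 3, $EX=E\K_rX\le\Sigma_r(EX^2)^{1/2}$. Hence, for every real $c$,
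\begin{equation}\label{test}
\Sigma^2\ge\frac{(EX)^2}{EX^2}\ge1-E(1-cX)^2.
\end{equation}

Let $M=\max_QX=\sup_\D X$. Cauchy's estimate on the circle $|z|^2=5/6$ gives $|\beta_k|\le6M(6/5)^{6k+1/2}$, and so
$|\beta|\le0.048M$ for $|z|\le r_1$. Since $t(1-t^2)<0.385$ on $[0,1]$, we get $M\le0.385(1+0.048M)$, whence
$M<0.393$. Thus $|\beta|<0.019$ for $|z|\le r_1$. By the Schwarz lemma, $|\beta|<0.019(r_0/r_1)^{12}<0.01$ in the disk
$D=\{|z|\le r_0\}$.

On $[r_0,r_1]$ we have $t(1-t^2)>0.383$, so $0.375<X<0.393$ on $Q\setminus D$. On each circle $|z|=t\le r_0$, the mean of
$|1+\beta|$ is at least $1$ and the mean of $|1+\beta|^2$ is at most $1.0001$. Therefore
$$
E1_D=\frac{2r_0^2}{1-r_0^2}=0.93185\ldots,\qquad E(X1_D)\ge4({\rm artanh}\,r_0-r_0)>0.29829,
$$
and $E(X^21_D)\le1.0001\,r_0^4<0.10104$. For $c=2.92$ we obtain
$$
E(1-cX)^2<0.93186-2c\cdot0.29829+c^2\cdot0.10104+0.06815\cdot0.148^2<0.053.
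$$
By \eqref{test}, $\Sigma^2>0.947$, and so $\Sigma>0.973$.
\medskip

\noindent
{\bf Estimate of $u(0)$.} To six decimal places, $c_1,\dots,c_7$ are
$$
1,\quad0.25,\quad0.138889,\quad0.102431,\quad0.087708,\quad0.082394,\quad0.082451.
$$
Let $\gamma(s)=\sum_{k\le7}c_ks^k$. Since $\sum c_ks_0^k=1$, induction gives $e_ks_0^k\le1$, and hence
$c_ks_0^k\le s_0/k^2$. As $\sum_{k\ge8}k^{-2}<2/15$,
$$
\gamma(s_0)<1<\gamma(s_0)+2s_0/15.
$$
But $\gamma(0.737)>1.0005$ and $\gamma(0.69)+2\cdot0.69/15<0.999$. So $0.69<s_0<0.737$, which gives
$0.823<u(0)<0.852$. Together with $0.973<\Sigma\le1$, this yields $0.80<\kappa<0.86$. \qed

\end{document}
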